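\documentclass[twoside]{article}

\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\AS}{AS}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\title{A short proof of the index formula for Dirac operators\\ on manifolds with fibered boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D_\Phi$ be a twisted Dirac operator for an exact $\Phi$-metric on a spin manifold whose boundary is fibered, and suppose that the Dirac operators on the fibres are invertible. We give a short proof of the formula of Leichtnam, Mazzeo and Piazza for its index. There are two steps. First we bend the end into a cylinder at distance $1/\ep$; a single invertible $2\times2$ matrix of operators shows that $D_\Phi$ is Fredholm and that the bending preserves the index. Then we let $\ep\searrow0$ in the Atiyah--Patodi--Singer formula. The interior term converges by a scaling argument and, as in the original proof, the eta term converges by the theorem of Bismut and Cheeger. No pseudodifferential calculus or parametrix is needed to reach these two classical theorems.
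\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a compact spin manifold of even dimension whose boundary $M=\pa X$ is a fibre bundle
\[
Z\longrightarrow M\xrightarrow{\ \phi\ }Y
\]
over a closed spin manifold. We give the fibres $Z_y$ the induced spin structure and write $V=\ker d\phi$. Fix a collar $[0,x_0)\times M$ with coordinate $x$. A metric on the interior of $X$ is an \emph{exact $\Phi$-metric} if on the collar it is
\[
g_\Phi=\frac{dx^2}{x^4}+\frac{\phi^*h_x}{x^2}+\kappa_x .
\]
Here $h_x$ is a metric on $Y$, and $\kappa_x$ is a symmetric two-tensor on $M$ which is positive definite on $V$ and whose null space, the horizontal space, is a complement to $V$. Both depend smoothly on $x\geq0$, and the horizontal space may move with $x$. We abbreviate $h=h_0$ and $\kappa=\kappa_0$.

Let $E\to X$ be a Hermitian bundle with a unitary connection, smooth up to the boundary. Denote by $D_\Phi$ the Dirac operator of $g_\Phi$ on $S\otimes E$, where $S=S^+\oplus S^-$ is the spinor bundle, and by $D^\pa_y$ the Dirac operator of $(Z_y,\kappa)$ twisted by $E$. The following hypothesis is in force throughout.

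\begin{assumption}\label{assumption}
There is a $\delta>0$ such that no $D^\pa_y$, $y\in Y$, has an eigenvalue in $(-\delta,\delta)$.
\end{assumption}

Let $H^1_\Phi$ be the space of sections $u$ for which $u$ and $\nabla u$ are square integrable with respect to $g_\Phi$. Our purpose is to give a simple proof of the main theorem of \cite{LMP}.

\begin{theorem}[Leichtnam--Mazzeo--Piazza]\label{thm:main}
Under Assumption~\ref{assumption}, the operator $D_\Phi^+:H^1_\Phi\to L^2$ is Fredholm and
\begin{equation}\label{eq:main}
\Ind(D_\Phi^+)=\int_X\widehat A(X,g_\Phi)\wedge\Ch E-\frac12\int_Y\widehat A(Y,h)\wedge\widetilde\eta .
\end{equation}
The first integral converges absolutely, and $\widetilde\eta$ is the Bismut--Cheeger eta form of the family $(D^\pa_y)_{y\in Y}$, normalised as in \S\ref{subsec:eta}.
\end{theorem}

This index problem was posed by Mazzeo and Melrose \cite{MM}, whose $\Phi$-calculus gives the Fredholm property. Special cases were treated by Nye and Singer \cite{NS} and by Lauter and Moroianu \cite{LM}. The proof in \cite{LMP} passes from $g_\Phi$ through five auxiliary metrics, the last of which has a cylindrical end. Its first step rests on the adiabatic pseudodifferential calculus of Melrose and Rochon \cite{MR}. It then applies the theorems of Atiyah--Patodi--Singer \cite{APS} and Bismut--Cheeger \cite{BC}, and controls the interior term by computing a curvature matrix which becomes singular in the limit. A second proof, due to Moroianu \cite{Mor}, uses the $\Phi$-calculus and a conformal change to reduce the formula to Vaillant's index theorem for fibred cusps \cite{Vai}. Rochon \cite{Roc} carried the adiabatic method over to foliated boundaries, and Yamashita \cite{Yam} proved invariance and gluing properties of the index by deforming groupoids.

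We keep the plan of \cite{LMP} and its two classical inputs, \cite{APS} and \cite{BC}, which are stated in Section~\ref{sec:adiabatic}. The rest is replaced by elementary arguments, which need only the Koszul and Lichnerowicz formulae, essential self-adjointness on complete manifolds, and local elliptic compactness. We use one auxiliary metric and no homotopy of metrics. The point is to bend the end over a neck whose length is comparable to the size of the base. After rescaling, such a neck is an ordinary adiabatic family on a \emph{fixed compact} manifold, and its connection is smooth in the adiabatic parameter. Compactness then supplies both a uniform spectral gap at infinity and the limit of the interior term.

The individual devices have well-known origins. Positivity at infinity as a source of Fredholm operators goes back to Gromov and Lawson \cite{GL}; see also Anghel \cite{Ang}. Coupling two operators by an off-diagonal potential where they agree is a standard device of relative index theory \cite{Bun,CZ}, and Xie \cite{Xie} has proved related quantitative relative index theorems. Lemma~\ref{lem:connection} is a version with parameters of the familiar adiabatic limit of the Levi-Civita connection \cite{Bis,BC}. The argument closest to our treatment of the interior term is that of Dai and Wei \cite{DW}, who used this limit to show that the Chern--Simons corrections to the signature and Gauss--Bonnet formulae vanish at infinity.

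Section~\ref{sec:reduction} introduces the cylindrical metric and compares the two indices. Section~\ref{sec:adiabatic} takes the limit in the index formula for the cylindrical metric.

\section{Reduction to a cylindrical end}\label{sec:reduction}

Put $r=1/x$ on the collar, so that $g_\Phi=dr^2+r^2\phi^*h_{1/r}+\kappa_{1/r}$. Sets such as $\{r\leq a\}$ are understood to contain the complement of the collar. Parallel transport along $\pa_x$ identifies $E$ on the collar with the pull-back of $E|_M$, and turns its connection into a smooth family $\nabla^E_x$ of connections over $M$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ which is $1$ near $(-\infty,1]$ and $0$ near $[2,\infty)$. For small $\ep>0$ set
\[
s=\ep r,\qquad w(s)=\chi(s)s+1-\chi(s),\qquad \xi=\ep\chi(s)/s .
\]
On the collar define
\begin{equation}\label{eq:geps}
g_\ep=dr^2+\ep^{-2}w(s)^2\phi^*h_\xi+\kappa_\xi ,
\end{equation}
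and give $E$ the connection $dr\otimes\pa_r+\nabla^E_\xi$. For $r\leq1/\ep$ these are the original metric and connection, so they extend to the whole interior. For $r\geq2/\ep$ they are products, with cross-section $(M,\ep^{-2}\phi^*h+\kappa)$ and connection $\nabla^E_0$. Let $D_\ep$ be the resulting Dirac operator. Both $g_\Phi$ and $g_\ep$ are complete, so $D_\Phi$ and $D_\ep$ are essentially self-adjoint on $C_c^\infty$ \cite[\S II.5]{LaMi}; we use the same letters for their closures.

The coordinate $s$ identifies the \emph{neck} $\{1/\ep\leq r\leq2/\ep\}$ with $N=[1,2]\times M$, which fibres over $B=[1,2]\times Y$ by $\pi=\mathrm{id}\times\phi$. On $N$,
\begin{equation}\label{eq:neck}
g_\ep=\ep^{-2}\pi^*b_\ep+k_\ep,\qquad b_\ep=ds^2+w^2h_\xi,\qquad k_\ep=\kappa_\xi .
\end{equation}
The tensors $b_\ep$, $k_\ep$ and the connection on $E$ are smooth in $\ep$ on an interval $[0,\ep_0]$. At $\ep=0$ we have $b_0=ds^2+w^2h$, while $k_0=\kappa$ and the connection on $E$ are pulled back from $M$. If $\chi$ is replaced by the constant $1$, then \eqref{eq:neck} describes $g_\Phi$ on the same neck. \emph{Everything we prove on $N$ holds for both choices of $\chi$.}

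Let $T$ be the bundle $\pi^*TB\oplus V$ over $N\times[0,\ep_0]$, with the metric $b_\ep\oplus k_\ep$. Define
\[
\iota_\ep:T\to TN,\qquad \iota_\ep(\bar f,e)=\ep f+e,
\]
where $f$ is the lift of $\bar f$ to the null space of $k_\ep$. This map is smooth in $\ep\geq0$. For $\ep>0$ it is an isometry onto $(TN,g_\ep)$, and $\iota_0$ is the projection onto $V$.

\begin{lemma}\label{lem:connection}
The Levi-Civita connections of the metrics \eqref{eq:neck}, transported to $T$ by $\iota_\ep$, extend smoothly to $\ep=0$. The limit is $\pi^*\nabla^{b_0}\oplus\nabla^V$, where $\nabla^{b_0}$ is the Levi-Civita connection of $b_0$, and $\nabla^V$ is pulled back from $M$ and restricts on each fibre to the Levi-Civita connection of $\kappa$.
\end{lemma}

\begin{proof}
For any symmetric two-tensor $k$, let $\cK_k$ be its Koszul expression:
\begin{align*}
2\cK_k(U,W,W')={}&Uk(W,W')+Wk(U,W')-W'k(U,W)\\
&+k([U,W],W')-k([U,W'],W)-k([W,W'],U).
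\end{align*}
It is linear in $k$, commutes with pull-back when evaluated on projectable vector fields, and equals $k(\nabla_UW,W')$ when $k$ is a metric. Choose local orthonormal frames $\bar f_\alpha$ of $(TB,b_\ep)$ and $e_i$ of $(V,k_\ep)$, smooth in $\ep\geq0$. If $U$ is a vector field on $N$ which projects to $\bar U$ on $B$, then \eqref{eq:neck} gives
\begin{align*}
g_\ep(\nabla_U(\ep f_\alpha),\ep f_\beta)&=\pi^*\bigl(b_\ep(\nabla^{b_\ep}_{\bar U}\bar f_\alpha,\bar f_\beta)\bigr)+\ep^2\cK_{k_\ep}(U,f_\alpha,f_\beta),\\
g_\ep(\nabla_U(\ep f_\alpha),e_i)&=\ep\,\cK_{k_\ep}(U,f_\alpha,e_i),\\
g_\ep(\nabla_Ue_i,e_j)&=\cK_{k_\ep}(U,e_i,e_j).
\end{align*}
These connection coefficients are smooth up to $\ep=0$, and block diagonal there. The last line defines $\nabla^V$ at $\ep=0$. It is pulled back from $M$ because $k_0$ is, and for vertical $U$ it is the Koszul formula of the fibre.
\end{proof}

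The next lemma spreads the gap of Assumption~\ref{assumption} over the whole end, uniformly in $\ep$.

\begin{lemma}\label{lem:gap}
Let $\ep_0$ be sufficiently small, let $0<\ep\leq\ep_0$, and let $D$ be $D_\Phi$ or $D_\ep$. Then
\[
\|Du\|\geq\tfrac{\delta}{2}\|u\|\qquad\text{for all }u\in C_c^\infty\text{ supported in }\{r>1/\ep_0\}.
\]
Moreover, the domain of $D_\Phi$ is $H^1_\Phi$.
\end{lemma}

\begin{proof}
Let $F$ be the curvature of $S\otimes E$ and $v_a$ an orthonormal frame. The Lichnerowicz formula \cite[\S II.8]{LaMi} reads
\begin{equation}\label{eq:lich}
\|Du\|^2=\int\bigl(|\nabla u|^2+\langle\cR u,u\rangle\bigr),\qquad \cR=\sum_{a<b}c(v_a)c(v_b)F(v_a,v_b).
\end{equation}
On the end, both metrics are Riemannian submersions with fibres $\{r\}\times Z_y$. Discard the horizontal derivatives in \eqref{eq:lich} and integrate over the fibres first. It then suffices to prove that on each fibre $Z$ in $\{r\geq1/\ep_0\}$, and for every smooth section $u$ over $Z$,
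\begin{equation}\label{eq:fibre}
q(u):=\int_Z\Bigl(\sum_i|\nabla_{e_i}u|^2+\langle\cR u,u\rangle\Bigr)\geq\frac{\delta^2}{4}\int_Z|u|^2 .
\end{equation}

Consider first the fibres of the neck. Use $\iota_\ep$ to regard $S$ as the spinor bundle of $T$, which extends to $\ep=0$. By Lemma~\ref{lem:connection}, the connection on $S\otimes E$ and its curvature are smooth up to $\ep=0$. Hence so is
\[
\cR=\sum_{a<b}c(t_a)c(t_b)F(\iota_\ep t_a,\iota_\ep t_b),
\]
where $t_a$ is an orthonormal frame of $T$. Thus $q$ is the quadratic form of a Schr\"odinger operator on a closed manifold, depending smoothly on a point of the compact space $B\times[0,\ep_0]$. By the min-max principle, its lowest eigenvalue is a continuous function on that space.

At $\ep=0$ only the vertical terms of $\cR$ survive, since $\iota_0$ annihilates $\pi^*TB$. Also, $\pi^*TB$ and its connection are trivial along $Z$. So $S|_Z$, with its connection and vertical Clifford action, is a direct sum of spinor bundles of $(Z,\kappa)$. (If $\dim Z$ is odd, both irreducible Clifford actions occur; they give Dirac operators differing only in sign.) The Lichnerowicz formula on $Z=Z_y$ now gives
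\[
q(u)=\|D_y^\pa u\|^2\geq\delta^2\|u\|^2\qquad\text{at }\ep=0 .
\]
After decreasing $\ep_0$, therefore, \eqref{eq:fibre} holds on the neck for all $\ep\leq\ep_0$ and both choices of $\chi$.

The necks with $\chi\equiv1$ and $\ep\leq\ep_0$ cover $\{r\geq1/\ep_0\}$, which proves \eqref{eq:fibre} for $g_\Phi$. A fibre for $g_\ep$ lies either in the region where the data are those of $g_\Phi$, or in the neck, or in the cylinder, where the data are the same as at $s=2$. So \eqref{eq:fibre} holds for $g_\ep$ too.

Finally, the same covering shows that $\cR$ is bounded for $g_\Phi$. By \eqref{eq:lich} the graph norm of $D_\Phi$ is equivalent to the $H^1_\Phi$ norm on $C_c^\infty$, which is dense in $H^1_\Phi$ by completeness.
\end{proof}

We can now compare the indices.

\begin{proposition}\label{prop:index}
For all sufficiently small $\ep>0$, the operators $D_\Phi^+$ and $D_\ep^+$ are Fredholm and $\Ind(D_\Phi^+)=\Ind(D_\ep^+)$.
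\end{proposition}

\begin{proof}
Let $X_0=\{r\leq1/\ep_0+2\}$. Choose $\psi(r)$ supported in $\{r>1/\ep_0\}$ and equal to $1$ outside $X_0$, with $0\leq\psi\leq1$ and $|\psi'|\leq1$. Note that $|dr|=1$ for both metrics. For $D=D_\Phi$ or $D_\ep$ and any $u\in C_c^\infty$, Lemma~\ref{lem:gap} applied to $\psi u$ gives
\[
\|u\|\leq\|u\|_{L^2(X_0)}+\|\psi u\|\leq\|u\|_{L^2(X_0)}+\tfrac2\delta\bigl(\|Du\|+\|u\|_{L^2(X_0)}\bigr).
\]
Hence, with $c_0=\frac12(1+2/\delta)^{-2}$, which does not depend on $\ep$,
\begin{equation}\label{eq:coercive}
\|Du\|^2+\|u\|^2_{L^2(X_0)}\geq c_0\|u\|^2 .
\end{equation}

Put $\beta=\chi(2\ep r)$, extended by $1$ off the collar. For small $\ep$ we have $\beta=1$ on $X_0$ and $\sup|d\beta|\leq c_0/2$. The support of $\beta$ is a compact subset of $\{r<1/\ep\}$, where the two metrics, bundles and operators coincide. We may therefore form the self-adjoint operator
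\[
Q=\begin{pmatrix}D_\Phi&\beta\\ \beta&-D_\ep\end{pmatrix},\qquad\text{with}\qquad
Q^2=\begin{pmatrix}D_\Phi^2+\beta^2&c(d\beta)\\ -c(d\beta)&D_\ep^2+\beta^2\end{pmatrix}.
\]
By \eqref{eq:coercive}, $Q^2\geq c_0-\sup|d\beta|\geq c_0/2$ on $C^\infty_c$, which is a core for $Q$. So $Q$ is invertible.

Now $Q$ is odd if the grading of the second summand is reversed. It follows that
\[
\begin{pmatrix}D_\Phi^+&\beta\\ \beta&-D_\ep^-\end{pmatrix}
\]
is an isomorphism from its domain, with the graph norm, onto $L^2$. Its off-diagonal entries are compact, by the local elliptic estimate and Rellich's lemma. Thus $D_\Phi^+\oplus(-D_\ep^-)$ is Fredholm of index zero. Both summands are then Fredholm, and $\Ind(D_\Phi^+)=-\Ind(D_\ep^-)=\Ind(D_\ep^+)$.
\end{proof}

\section{The adiabatic limit}\label{sec:adiabatic}

Write $\AS(g)$ for the top degree part of $\widehat A(X,g)\wedge\Ch E$, computed with the connection on $E$ that accompanies $g$. Let $A_\ep$ be the Dirac operator of $(M,\ep^{-2}\phi^*h+\kappa)$ twisted by $(E|_M,\nabla^E_0)$.

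We use the Atiyah--Patodi--Singer theorem \cite[\S\S3--4]{APS} in the following form, with its orientation convention for $M$. \emph{Suppose that the metric $g$ and the connection on $E$ are products on an end $[a,\infty)\times M$, and that the induced Dirac operator $A$ on $M$ is invertible. Then the $L^2$ index of $D^+$ is $\int_X\AS(g)-\frac12\eta(A)$.}

\begin{proposition}\label{prop:aps}
For all sufficiently small $\ep>0$, the operator $A_\ep$ is invertible and
\begin{equation}\label{eq:aps}
\Ind(D_\Phi^+)=\int_X\AS(g_\ep)-\frac12\eta(A_\ep).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $A_\ep v=0$ with $v\neq0$. For $\theta\in C_c^\infty((2/\ep,\infty))$, the section $u=\theta(r)v$ on the cylinder satisfies $\|D_\ep u\|/\|u\|=\|\theta'\|/\|\theta\|$. This ratio can be made arbitrarily small, contradicting Lemma~\ref{lem:gap}. So the theorem just quoted applies to $D_\ep$, and Proposition~\ref{prop:index} gives \eqref{eq:aps}.
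\end{proof}

It remains to let $\ep\searrow0$ in the two terms of \eqref{eq:aps}.

\subsection{Limit of the interior term}

\begin{proposition}\label{prop:interior}
The form $\AS(g_\Phi)$ is absolutely integrable, and
\[
\int_X\AS(g_\ep)=\int_X\AS(g_\Phi)+O(\ep).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:connection}, for either choice of $\chi$, the form $\widehat A\wedge\Ch E$ on the neck $N$ is smooth in $\ep\in[0,\ep_0]$. Its value at $\ep=0$ is
\begin{equation}\label{eq:limitform}
\pi^*\widehat A(B,b_0)\wedge\widehat A(V,\nabla^V)\wedge\Ch(E,\nabla^E_0).
\end{equation}
We claim that no factor involves $ds$. The last two are pulled back from $M$. For the first, let $\theta^\alpha$, $\alpha\geq1$, be an orthonormal coframe of $h$. In the coframe $ds,\,w\theta^\alpha$ the warped product $b_0=ds^2+w^2h$ has curvature
\[
\Omega_{\alpha0}=-\Omega_{0\alpha}=w''\,ds\wedge\theta^\alpha,\qquad
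\Omega_{\alpha\beta}=\Omega^h_{\alpha\beta}-(w')^2\,\theta^\alpha\wedge\theta^\beta .
\]
A monomial of $\operatorname{tr}\Omega^j$ in which the index $0$ occurs has two factors divisible by $ds$, and so vanishes. The other monomials contain no $ds$. This proves the claim.

Consequently the top degree part of \eqref{eq:limitform} is zero. Since $N$ is compact, there is a constant $C$ such that, for $g=g_\ep$ and for $g=g_\Phi$,
\begin{equation}\label{eq:neckbound}
\int_{\{1/\ep\leq r\leq2/\ep\}}|\AS(g)|\leq C\ep\qquad(0<\ep\leq\ep_0).
\end{equation}
Applying this to $g_\Phi$ with $\ep,\ep/2,\ep/4,\dots$ and summing, we get
\[
\int_{\{r\geq1/\ep\}}|\AS(g_\Phi)|\leq2C\ep .
\]
The form $\AS(g_\ep)$ equals $\AS(g_\Phi)$ on $\{r\leq1/\ep\}$, obeys \eqref{eq:neckbound} on the neck, and vanishes on the cylinder. The two integrals therefore differ by at most $3C\ep$.
\end{proof}

\subsection{Limit of the eta term}\label{subsec:eta}

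Let $\mathbb A_t$ be the rescaled Bismut superconnection \cite{Bis} determined by $\kappa$, its horizontal space and $(E|_M,\nabla^E_0)$. Up to universal constants in each degree, the eta form of the invertible family $(D^\pa_y)$ is
\[
\int_0^\infty\operatorname{Str}\Bigl(\frac{d\mathbb A_t}{dt}\,e^{-\mathbb A_t^2}\Bigr)\,dt .
\]
For odd dimensional fibres, the supertrace is replaced by the even degree part of the trace. Following \cite{LMP}, we choose the constants so that $\widetilde\eta$ corresponds to $\eta$ rather than to the reduced invariant $\frac12(\eta+\dim\ker)$ used in \cite{BC}, and we absorb the powers of $2\pi i$.

The theorem of Bismut and Cheeger \cite[\S4]{BC} is then the following statement about the closed manifold $M$, valid for fibres of either parity. \emph{If every $D^\pa_y$ is invertible, then the twisted Dirac operators $A_\ep$ of the metrics $\ep^{-2}\phi^*h+\kappa$ satisfy}
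\begin{equation}\label{eq:bc}
\lim_{\ep\searrow0}\eta(A_\ep)=\int_Y\widehat A(Y,h)\wedge\widetilde\eta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Fredholm property is contained in Lemma~\ref{lem:gap} and Proposition~\ref{prop:index}. Propositions~\ref{prop:aps} and~\ref{prop:interior} give the absolute convergence of the interior integral, and
\[
\Ind(D_\Phi^+)=\int_X\AS(g_\Phi)-\frac12\eta(A_\ep)+O(\ep).
\]
This already shows that $\eta(A_\ep)$ has a limit as $\ep\searrow0$. Evaluating that limit by \eqref{eq:bc} yields \eqref{eq:main}.
\end{proof}

\begin{remark}
The condition on the null space of $\kappa_x$ is needed only at $x=0$. Without it, take for $f_\alpha$ the lifts which are $k_\ep$-orthogonal to $V$. The frame $\ep f_\alpha,e_i$ then has Gram matrix $I+\ep^2\cdot(\text{smooth})$. Orthonormalising it changes the connection matrix, and the weights in the fibre integrals \eqref{eq:fibre}, by smooth multiples of $\ep^2$. The limits at $\ep=0$, and hence all the arguments above, are unaffected.
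\end{remark}

\end{document}
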